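# The failure of Moore's group completion conjecture, and classifying spaces of idempotent monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiedorowicz disproved Moore's conjecture on the group completion of simplicial monoids, using a five-element idempotent monoid with classifying space $S^2$. We replace both his theorem and his lemma by classifications. After delooping, the group completion maps of grouplike simplicial monoids are exactly the 2-connected maps. This remains true for monoids that embed degreewise in free groups, and there are degreewise finite counterexamples. The classifying spaces of finite idempotent monoids are, up to homotopy, exactly the finite simply connected complexes. We also determine which varieties of idempotent monoids realize all of these complexes.

## 1. Introduction

### Previous results

Let $UM$ denote the universal group of a monoid $M$, formed degreewise when $M$ is simplicial. A simplicial monoid $M$ is *grouplike* if $\pi_0M$ is a group. In that case $|M|\to|UM|$ is the loop map of $BM\to BUM$.

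Moore conjectured that this map is always a homotopy equivalence, and Puppe [P] proved special cases. The conjecture holds, for example, if every $M_n$ is a free monoid. Fiedorowicz [F2] disproved it by constructing a connected $M$ with $BM\simeq S^3$ and $UM=1$.

His construction starts from the monoid
$$P=\{1\}\cup\{x_{ij}: i,j=1,2\},\qquad x_{ij}x_{kl}=x_{il},$$
for which $BP\simeq S^2$. Starting from another monoid $A$, it gives the map of suspensions $\Sigma BA\to\Sigma BUA$.

The monoid $P$ is a *band*, by which we mean a monoid in which every element is idempotent. McDuff [Mc] showed that every connected homotopy type is the classifying space of a monoid. Fiedorowicz [F1] conjectured that finite monoids suffice for finite simply connected complexes. Sweeney [S] proved that classifying spaces of finite monoids are closed under suspension, and Martinian and Steinberg [MS] realized finite wedges of simply connected Moore spaces.

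The best result so far is due to Ben-Bassat [BB]: every finite simply connected complex is the classifying space of a finite *aperiodic* monoid, that is, one satisfying $x^r=x^{r+1}$ for some $r$. His monoids contain the opposite of the monoid of monotone self-maps of a chain, and in general they are not bands.

### New results

We say that $M$ *realizes* $f\colon X\to Y$ if there are homotopy equivalences $X\simeq BM$ and $Y\simeq BUM$ under which $f$ corresponds to $BM\to BUM$. A space is *$\pi$-finite* if its homotopy sets and groups are finite and almost all trivial.

**Theorem A.** *A map $f\colon X\to Y$ of connected CW complexes is realized by a grouplike simplicial monoid $M$ if and only if it is 2-connected, that is, bijective on $\pi_1$ and surjective on $\pi_2$. In that case $M$ can be chosen with any one of the following properties.*

* *(a) Every $M_n$ is a union of groups.*
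* *(b) Every $M_n$ is finite, provided that $X$ and $Y$ are $\pi$-finite.*
* *(c) Every $M_n$ is a submonoid of a free group, so that $M\to UM$ is injective. If $X$ and $Y$ have countable homotopy groups, every $M_n$ can be taken to be a submonoid of the free monoid on two letters.*

*Conversely, if $M$ is grouplike and degreewise finite, then all homotopy groups of $BM$ and $BUM$ are finite.*

Fiedorowicz's theorem corresponds to the map $S^3\to *$. Part (b) shows that finiteness does not rescue Moore's conjecture. Part (c) shows that the conjecture, although true for free monoids, fails for their submonoids.

Let $\mathbf W$ be the variety of bands satisfying $abacabc=abc$.

**Theorem B.** *Every simply connected CW complex $X$ is homotopy equivalent to $BS$ for a band $S\in\mathbf W$, which can be chosen finite if $X$ is finite. Up to homotopy, the classifying spaces of finite bands are exactly the finite simply connected complexes.*

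This strengthens Ben-Bassat's realization theorem from $x^r=x^{r+1}$ to $x=x^2$ and makes it a characterization. The converse is false for finite aperiodic monoids, which can have homology in infinitely many degrees [S].

The next theorem shows that $\mathbf W$ and its mirror image are the two minimal varieties of bands that suffice.

**Theorem C.** *For a variety $\mathbf V$ of bands, the following are equivalent.*

1. *Every finite simply connected complex is homotopy equivalent to $BS$ for a finite $S\in\mathbf V$.*
2. *The group $H_2(BS;\mathbb Z)$ has nonzero torsion for some $S\in\mathbf V$.*
3. *$\mathbf V$ does not satisfy the identity $abaca=abca$.*

Sections 2–4 prove Theorem A. Sections 5–7 are independent of them and prove Theorems B and C.

Arrows are composed from left to right, and $\mathcal N$ denotes the nerve. We use standard facts on minimal fibrations, Postnikov sections and Kan's loop group $\mathbb G$, for which see [Ma].

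## 2. Realizing 2-connected maps

**Necessity.** For each $n$, the map $BM_n\to BUM_n$ is bijective on $\pi_1$ and has aspherical target, so it is 2-connected. The realization of a degreewise 2-connected map is 2-connected [ER, Lemma 2.4].

Sufficiency rests on a simplicial version of the classical Rees matrix construction.

**Proposition 1.** *Let $p\colon G\to H$ be a surjection of simplicial groups with connected kernel $K$. There are a grouplike simplicial monoid $M$, a multiplicative weak equivalence $\iota\colon G\to M$, and a homomorphism $q\colon M\to H$, such that $q\iota=p$ and $q$ is the group completion of $M$.*

*Each $M_n$ is a union of groups. If $G$ is degreewise finite or countable, so is $M$.*

*Proof.* Let $D=\Delta^1$, made into a simplicial monoid by pointwise multiplication of monotone maps $[n]\to\{0,1\}$. Let $E\subset K^D$ be the simplicial set of paths $\gamma$ with $\gamma(0)=1$, and let $c$ be the constant path.

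Evaluation $(u,\gamma)\mapsto\gamma(u)$ is a simplicial map $D\times E\to K$. The monoid $D$ acts on $E$ by $(t\gamma)(u)=\gamma(ut)$, and this action contracts $E$. The endpoint map $E\to K$ is a Kan fibration over a connected base, so it is surjective.

Put $J=E\times G\times D$. Extend the multiplication of $D$ to $D\sqcup J$ by
$$t(\gamma,g,u)=(t\gamma,g,u),\qquad (\gamma,g,u)t=(\gamma,g,ut),$$
$$(\gamma,g,u)(\gamma',g',u')=(\gamma,\;g\,\gamma'(u)\,g',\;u').$$
Associativity for a triple in $J\times D\times J$ is the identity $\gamma'(ut)=(t\gamma')(u)$. The other cases are immediate.

Let $e=(c,1,0)$. Then $te=et=e$ for all $t\in D$. The elements $0\in D$ and $e\in J$ also multiply each element of $J$ in the same way, on either side. Hence identifying $0$ with $e$ is a congruence. Let $M$ be the quotient.

As a simplicial set, $M=D\vee J$. So the multiplicative map $\iota(g)=(c,g,0)$ is a weak equivalence, and $\pi_0M\cong\pi_0G$ is a group. The elements of $D_n$ are idempotent, and each $\{\gamma\}\times G_n\times\{u\}$ is a group. The cardinality statements hold because $\Delta^n\times D$ is a finite simplicial set.

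Define $q(t)=1$ and $q(\gamma,g,u)=p(g)$. This is a surjective homomorphism, since the paths lie in $K$.

Let $\theta$ be any homomorphism from $M_n$ to a group. It kills the idempotents, in particular $D_n$ and $e$. Since $e(\gamma,g,u)e=\iota(g)$, we have $\theta(\gamma,g,u)=\theta\iota(g)$. The equation
$$(c,1,1)(\gamma,1,0)=\iota(\gamma(1))$$
then shows that $\theta\iota$ kills $K_n$. So $\theta$ factors uniquely through $q$. ∎

The map $\iota$ does not preserve the unit. It nevertheless induces an equivalence $BG\simeq BM$, because classifying spaces can be computed without the degeneracies of the nerve. Thus $M$ realizes $Bp$.

**Proof of sufficiency and of (a).** Represent $f$ by a minimal fibration $X\to Y$ over a minimal Kan complex. The base and fibre are connected, so this is a surjection of simplicial sets with one vertex. Both are degreewise finite, or countable, if their homotopy groups are.

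The homomorphism $\mathbb GX\to\mathbb GY$ is surjective, and its map of classifying spaces is equivalent to $f$. Since $f$ is 2-connected, the long exact homotopy sequence shows that the kernel is connected. Apply Proposition 1. ∎

**Example.** Take $G=\mathcal N(\mathbb Z/2)$ and $H=1$. We obtain a connected, degreewise finite simplicial monoid with $|M|\simeq\mathbb{RP}^\infty$ and $UM=1$. Its monoid of vertices is Fiedorowicz's $P$.

## 3. Degreewise finite models

Ellis [E] proved that a connected $\pi$-finite space is the classifying space of a degreewise finite simplicial group. We need a relative form of this.

**Lemma 2.** *Let $F$ be a simplicial group that is degreewise free of finite rank. Let $K$ be a $\pi$-finite normal simplicial subgroup of degreewise finite index. Then $K$ contains a contractible simplicial subgroup that is normal and of degreewise finite index in $F$.*

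*Proof.* The identity component of $K$ is normal and of degreewise finite index in $F$. So we may assume that $K$ is connected.

Suppose $K$ is not contractible. Let $\pi_kK$ be its first nonzero homotopy group, and let $m$ be the order of this group. Each $K_n$ is free of finite rank, so
$$V=K/[K,K]K^m$$
is degreewise finite. Since $K$ is degreewise free, $\pi_iV=H_{i+1}(BK;\mathbb Z/m)$, and $K\to V$ induces the Hurewicz map reduced mod $m$. The space $BK$ is $k$-connected, so $\pi_iK\to\pi_iV$ is an isomorphism for $i\le k$.

Let $V\to P_kV$ be the Postnikov quotient, which identifies simplices with the same $k$-skeleton. The kernel $K'$ of the surjection $K\to P_kV$ is given by
$$K'_n=\{x\in K_n:\ \alpha^*x\in[K_k,K_k]K_k^m\text{ for every monotone }\alpha\colon[k]\to[n]\}.$$
It has degreewise finite index in $F$. It is normal in $F$ because $[K_k,K_k]K_k^m$ is characteristic in $K_k$.

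The long exact sequence gives $\pi_iK'=0$ for $i\le k$ and $\pi_iK'\cong\pi_iK$ for $i>k$. Finitely many repetitions therefore produce a contractible subgroup. ∎

**Proof of (b).** Use the degreewise finite models $X\to Y$ of Section 2. Lemma 2 with $K=F=\mathbb GY$ gives a degreewise finite quotient $H$ such that $\mathbb GY\to H$ is a weak equivalence.

The kernel of the surjection $\mathbb GX\to H$ is $\pi$-finite and of degreewise finite index. Apply Lemma 2 to it, and let $G$ be the quotient of $\mathbb GX$ by the resulting contractible subgroup. Then $G\to H$ is a surjection of degreewise finite simplicial groups that models $f$. Its kernel is connected, so Proposition 1 applies. ∎

**Proof of the last assertion of Theorem A.** Let $M$ be grouplike and degreewise finite. Then $\pi_0M$ is finite. The identity component of $|M|$ is an H-space of finite type, so its homotopy groups are finitely generated by Serre's theorem.

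Given $k\ge1$, choose $r\ge1$ such that $x^r=x^{2r}$ holds in $M_0,\dots,M_{k+1}$. The two power maps agree on the $(k+1)$-skeleton, and they induce multiplication by $r$ and by $2r$ on $\pi_k|M|$. Hence $r\,\pi_k|M|=0$, and this group is finite.

The same argument applies to $UM$, which is degreewise a quotient of $M$. ∎

## 4. Models inside free groups

The *interval monoid* $\Upsilon(Q)$ of a poset $Q$ has generators $[x,y]$ for $x\le y$, and relations $[x,x]=1$ and $[x,y][y,z]=[x,z]$. These monoids and their embeddings were studied by Dehornoy and Wehrung [DW]. The proof of (ii) below is an instance of Brown's collapsing argument [Br].

**Lemma 3.**

* *(i) $\Upsilon(Q)$ embeds in a free group. If $Q$ is countable and its principal down-sets are finite, then $\Upsilon(Q)$ embeds in the free monoid on two letters.*
* *(ii) The natural map $BQ/Q\to B\Upsilon(Q)$ is a homotopy equivalence. Here $BQ/Q$ is $BQ$ with all its vertices identified.*

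*Proof.* (i) Every element is represented by a *normal word* $[x_1,y_1]\cdots[x_r,y_r]$, in which $x_i<y_i$ and $y_i\ne x_{i+1}$. The homomorphism $[x,y]\mapsto x^{-1}y$ sends distinct normal words to distinct reduced words in the free group on $Q$. So normal words are unique and the homomorphism is injective.

Under the additional hypotheses there is an order-preserving injection $Q\to\mathbb N$, which we treat as an inclusion. Send $[x,y]$ to $c_xc_{x+1}\cdots c_{y-1}$ in the free monoid on $c_0,c_1,\dots$. A normal word is recovered from the maximal runs of consecutive indices in its image. Finally, this free monoid embeds in the free monoid on two letters.

(ii) The map is the inclusion of a subcomplex. It is an isomorphism on $\pi_1$, since both groups have the presentation above. It remains to show that the relative normalized chain complex is acyclic for any local coefficients.

Filter the simplices $(w_1,\dots,w_n)$ by the total length of the normal words $w_i$. The two outer faces lower this length. The associated graded complex therefore splits according to the string $u$ of generators obtained by concatenating the $w_i$.

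The simplices with string $u$ are obtained by cutting $u$ at every junction of the form $[x,y][y,z]$, and at an arbitrary subset of the other junctions. If there are no other junctions, the only such simplex lies in $BQ/Q$. Otherwise, fix one of the other junctions. Removing the cut there pairs off the simplices with incidence $\pm1$, and exhibits this summand as the cone of an isomorphism. So the summand is acyclic. ∎

**Proposition 4.** *Every simplicial monoid $M$ admits a weak equivalence $M'\to M$ such that $UM'\to UM$ is also a weak equivalence and each $M'_n$ embeds in a free group. If $M$ is countable, one can arrange that each $M'_n$ embeds in the free monoid on two letters.*

*Proof.* For a monoid $A$, regard $\mathcal NA$ as a $\Delta$-complex by forgetting its degeneracies. Let $Q(A)$ be the face poset of the barycentric subdivision of this complex. The poset $Q(A)$ is functorial in $A$ and has finite principal down-sets. Its nerve is the second subdivision, so the last-vertex maps give a natural functor $Q(A)\to A$ that induces a homotopy equivalence.

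Put $Q_n=Q(M_n)$. We obtain a map of simplicial monoids $\Upsilon(Q_\bullet)\to M$. Use the small object argument to factor it as
$$\Upsilon(Q_\bullet)\to M'\to M,$$
where the first map attaches free monoids on inclusions $\partial\Delta^k\subset\Delta^k$ and the second is a trivial Kan fibration.

Then $M'_n$ is the free product of $\Upsilon(Q_n)$ with a free monoid. In other words $M'_n=\Upsilon(Q'_n)$, where $Q'_n$ is the disjoint union of $Q_n$ and some two-element chains. All these posets are countable if $M$ is. Lemma 3(i) gives the embeddings.

It remains to compare the group completions. Let $\Pi\mathcal C$ be the groupoid completion of a small category $\mathcal C$. Call a functor $\mathcal C\to\mathcal D$ *neutral* if
$$\begin{array}{ccc}B\mathcal C&\to&B\mathcal D\\ \downarrow&&\downarrow\\ B\Pi\mathcal C&\to&B\Pi\mathcal D\end{array}$$
is a homotopy pushout. The vertical maps are first Postnikov sections.

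By Lemma 3(ii), $BQ_n\to BM'_n$ is equivalent to an inclusion $Z\to Z\vee\bigvee S^1$ with $Z$ connected. Since $K(\pi_1Z,1)\vee\bigvee S^1$ is aspherical, $Q_n\to M'_n$ is neutral. The composite $Q_n\to M_n$ induces an equivalence, so it is neutral too. By the pasting law for homotopy pushouts, $M'_n\to M_n$ is neutral.

Realization preserves homotopy pushouts. Hence $BUM'\to BUM$ is a homotopy cobase change of the equivalence $BM'\to BM$, and is itself an equivalence. ∎

Applying Proposition 4 to the monoid constructed in Section 2 proves (c). This completes the proof of Theorem A.

## 5. Coning off an action of a band

For a monoid $R$ and a right $R$-set $\Lambda$, let $\Lambda/\!/R$ be the classifying space of the category with object set $\Lambda$ and an arrow $\lambda\to\lambda r$ for each pair $(\lambda,r)$. Its set of $n$-simplices is $\Lambda\times R^n$, and it maps to $*/\!/R=BR$. We use four standard facts.

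**(H1)** The functor $-/\!/R$ preserves pushouts and takes injections to CW inclusions.

**(H2)** If $e$ is idempotent, then $eR/\!/R$ is contractible. Indeed it is a retract of $R/\!/R$, whose category has an initial object.

**(H3)** Let $\Lambda\to C$ be a map of right $(T\times S)$-sets, with $S$ acting trivially on $C$. Suppose that each fibre is isomorphic, as an $S$-set, to $eS$ for some idempotent $e$. Then $\Lambda/\!/(T\times S)\to C/\!/T$ is an equivalence. Indeed it is the diagonal of the bisimplicial map $\Lambda\times T^p\times S^q\to C\times T^p$, which is an equivalence for each fixed $p$ by (H2).

**(H4)** Let $T$ be a band and $C$ a right $T$-set, and write $y\le x$ if $y\in xT$. Suppose that this is a partial order, and that each $xT$ is isomorphic to a principal right ideal of $T$. Then $C/\!/T\to B(C^{\rm op})$ is an equivalence. This follows from Quillen's Theorem A [Q], since the comma categories have the contractible classifying spaces $xT/\!/T$.

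Call an element $z$ of a band $R$ a *bottom element* if $zRz=\{z\}$. Every finite band has one, since its minimal ideal is a rectangular band. The classifying space of a band is simply connected, because $\pi_1BR=UR=1$.

For a set $I$, write $\tilde I=\ker(\mathbb ZI\to\mathbb Z)$ for the augmentation kernel.

**Lemma 5.** *Let $R$ be a band with bottom element $z$, and let $I=Rz$. Let $\Lambda$ be a right $R$-set such that $\Lambda z$ is a single point. Then the mapping cone $\mathrm C(R,\Lambda)$ of $\Lambda/\!/R\to BR$ is simply connected, and*
$$H_n(\mathrm C(R,\Lambda))\cong\operatorname{Tor}^{\mathbb ZR}_{n-2}(\tilde\Lambda,\tilde I)\qquad(n\ge2).$$

*Proof.* The space $\Lambda/\!/R$ is connected and $BR$ is simply connected, so the cone is simply connected.

The map $\Lambda/\!/R\to BR$ is surjective on chains, and its kernel is the bar complex of $\tilde\Lambda$. So $H_n$ of the cone is $\operatorname{Tor}^{\mathbb ZR}_{n-1}(\tilde\Lambda,\mathbb Z)$.

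The module $\mathbb ZI=\mathbb ZRz$ is projective, and $\tilde\Lambda\otimes_{\mathbb ZR}\mathbb ZI=\tilde\Lambda z=0$. The connecting homomorphism of $0\to\tilde I\to\mathbb ZI\to\mathbb Z\to0$ now gives the formula. ∎

We next adjoin a rectangular band as a new minimal ideal. Extensions of this shape also appear in [S], [MS] and [BB].

**Lemma 6.** *In the situation of Lemma 5, let $R'=R\sqcup(I\times\Lambda)$, with multiplication extending that of $R$ by*
$$r(i,\lambda)=(ri,\lambda),\qquad(i,\lambda)r=(i,\lambda r),\qquad(i,\lambda)(j,\mu)=(i,\mu).$$
*Then $R'$ is a band with a bottom element, and the inclusion $BR\to BR'$ extends to an equivalence $\mathrm C(R,\Lambda)\to BR'$. If $R\in\mathbf W$, then $R'\in\mathbf W$.*

*Proof.* Associativity and idempotence are immediate. Every element of $I\times\Lambda$ is a bottom element; fix one and call it $z'$.

Extend the actions on $I$ and $\Lambda$ to $R'$ by letting $(i,\lambda)$ act as the constant maps with values $i$ and $\lambda$ respectively. Then $I\cong R'z'$ and $\Lambda\cong z'R'$. So Lemma 5 also applies to $R'$, with the same $I$ and $\Lambda$. By (H2), $\mathrm C(R',\Lambda)$ deformation retracts to $BR'$.

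Put $A=\mathbb ZR$ and $A'=\mathbb ZR'$. The isomorphisms of Lemma 5 are compatible with the inclusion $R\subset R'$. By Whitehead's theorem, it suffices to show that
$$\operatorname{Tor}^A_*(\tilde\Lambda,\tilde I)\to\operatorname{Tor}^{A'}_*(\tilde\Lambda,\tilde I)\tag{1}$$
is an isomorphism.

The ideal $J=\mathbb Z[I\times\Lambda]$ annihilates $\tilde I$ and $\tilde\Lambda$. As a right module it is a direct sum of copies of $z'A'$. So it is projective, and $J\otimes_{A'}\tilde I=0$. Hence $\operatorname{Tor}^{A'}_n(A'/J,\tilde I)=0$ for $n>0$.

A projective $A'$-resolution of $\tilde I$ therefore reduces modulo $J$ to a projective $A'/J$-resolution of $\tilde I$. Tensoring either resolution with $\tilde\Lambda$ gives the same complex. Thus $A'\to A'/J$ induces an isomorphism on $\operatorname{Tor}_*(\tilde\Lambda,\tilde I)$. The composite $A\to A'\to A'/J$ is an isomorphism of rings, so (1) is an isomorphism.

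Finally, suppose $R\in\mathbf W$, and let at least one of $a,b,c\in R'$ lie in $I\times\Lambda$. Then $abc$ and $(abac)(abc)$ lie in $I\times\Lambda$ and have the same second coordinate. Their first coordinates are determined by their actions on $I$.

For $i,j\in I$ we have $ij=i(zjz)=i$ in $R$. So $(i,\lambda)$ acts on $I$ exactly as the element $i\in R$ does. The image of $R'$ in the transformation monoid of $I$ is therefore a quotient of $R$, and satisfies $abacabc=abc$. Hence the first coordinates agree as well. ∎

## 6. Attaching cells within bands

As in [BB], we realize a complex by attaching its cells inductively. To stay among bands, we encode each attaching map by an action of the face monoid of a cube. We then modify the action so that Lemma 6 applies.

**Proposition 7.** *Let $S\in\mathbf W$ have a bottom element $e$. Let $Z$ be a wedge of $n$-spheres with $n\ge1$, and let $f\colon Z\to BS$ be a map. There is a band $S'\in\mathbf W$, with a bottom element and containing $S$ as a submonoid, such that $BS\to BS'$ extends to an equivalence $\operatorname{Cone}(f)\to BS'$. If $S$ and $Z$ are finite, so is $S'$.*

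*Proof.* We identify $B(\mathcal C^{\rm op})$ with $B\mathcal C$ by the natural homeomorphism.

**Step 1: a combinatorial representative.** Make $S$ a right $(S^{\rm op}\times S)$-set by $s\cdot(a,b)=asb$. By (H3), both projections
$$BS^{\rm op}\xleftarrow{\ p_1\ }S/\!/(S^{\rm op}\times S)\xrightarrow{\ p_2\ }BS$$
are equivalences. Put $f'=p_1p_2^{-1}f\colon Z\to BS$, where $p_2^{-1}$ is a homotopy inverse.

By simplicial approximation [K], the restriction of $f'$ to each sphere is represented by a simplicial map $\mathrm{Sd}^k\partial\Delta^{n+1}\to\mathcal NS$ with $k\ge1$. Such a map is a functor to $S$ from the face poset of a triangulated sphere.

Wedge these triangulated spheres at a vertex. We obtain a connected simplicial complex, with vertex set $V$ and poset of nonempty faces $\mathcal F$, together with a functor $\mathcal F\to S$. Since $BS$ is simply connected, this functor represents $f'$.

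**Step 2: cubes.** Let $\{*,0,1\}$ be the band with identity $*$ in which $0x=0$ and $1x=1$ for all $x$. Put
$$T=\{*,0,1\}^{V\sqcup\{\infty\}}.$$
This band satisfies $aba=ab$, so it lies in $\mathbf W$.

The elements of $T$ are the faces of a cube, and $xT$ is the set of faces of $x$. Call an element a *vertex* if it has no coordinate $*$, and an *edge* if it has exactly one. The all-zero vertex $o$ satisfies $oT=\{o\}$, so $BT$ is contractible by (H2).

For $\sigma\subset\tau$ in $\mathcal F$, let $[\sigma,\tau]\in T$ have coordinate $1$ on $\sigma$, coordinate $*$ on $\tau\setminus\sigma$, and coordinate $0$ elsewhere. These elements form a right ideal $C$ of $T$. It is the face poset of the usual cubical subdivision of our simplicial complex.

The monotone map $C\to\mathcal F$, $[\sigma,\tau]\mapsto\tau$, is an equivalence by Quillen's Theorem A. Indeed, the preimage of $\mathcal F_{\le\rho}$ is contracted by
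$$[\sigma,\tau]\le[\sigma,\rho]\ge[\rho,\rho].$$
So we may identify $Z$ with $BC$ up to homotopy, and represent $f'$ by a functor $\phi\colon C\to S$. Explicitly, we have elements $\phi(y,x)\in S$ for $y\le x$, satisfying
$$\phi(x,x)=1,\qquad\phi(y',y)\phi(y,x)=\phi(y',x).$$

Now attach a whisker at each vertex $w\in C$. Let $w^*$ and $w^1$ be obtained from $w$ by changing its $\infty$-coordinate to $*$ and to $1$. Adding all these elements to $C$ gives a right ideal $C^+$, and $BC^+$ deformation retracts to $BC$. Extend $\phi$ to $C^+$ by
$$\phi(w,w^*)=1,\qquad\phi(w^1,w^*)=e.$$

**Step 3: an action that represents $f$.** Let $R=T\times S\in\mathbf W$. It has the bottom element $z=(o,e)$. The projection $BR\to BS$ and the inclusion $BS\to BR$ are inverse equivalences.

Put $F(w^1)=eS$ for each vertex $w\in C$, and put $F(x)=S$ for all other $x\in C^+$. Define a right $R$-set by
$$\Lambda=\{(x,s):x\in C^+,\ s\in F(x)\},\qquad(x,s)(t,u)=(xt,\ \phi(xt,x)\,s\,u).$$
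This is an action because $\phi$ is a functor.

Let $\Lambda_0=C\times S\subset\Lambda$. By (H3) and (H4), the projections
$$\pi\colon\Lambda_0/\!/R\to BC\qquad\text{and}\qquad\Lambda/\!/R\to BC^+$$
are equivalences. Hence so is the inclusion $\Lambda_0/\!/R\to\Lambda/\!/R$.

Send an object $(x,s)$ to $s$, and send the arrow $(t,u)$ starting at that object to $(\phi(xt,x),u)$. This functor induces a map
$$g\colon\Lambda_0/\!/R\to S/\!/(S^{\rm op}\times S).$$
We have $p_1g=B\phi\circ\pi\simeq f'\pi$, and therefore $p_2g\simeq f\pi$. But $p_2g$ is the canonical map $\Lambda_0/\!/R\to BR\to BS$. Thus $\Lambda/\!/R\to BR$ is equivalent to the composite of $f$ with $BS\to BR$.

**Step 4: making $\Lambda z$ a point.** Let $\Gamma$ be the set of $(x,s)\in\Lambda$ such that $x$ is a vertex or an edge and $s=se$. It is a $T$-subset of $\Lambda$. It is also a graph: an element $(x,s)$ over an edge $x$ joins the two elements $(y,\phi(y,x)s)$, where $y$ runs over the ends of $x$.

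This graph is connected. Since $eSe=\{e\}$, its only vertex over $w^1$ is $(w^1,e)$. Every vertex $(w,s)$ is joined to $(w^1,e)$ by the edge $(w^*,s)$. Finally, every edge $x$ of the connected 1-skeleton of $C$ has the lift $(x,e)$.

Choose a spanning tree $\Theta\subset\Gamma$. It is a $T$-subset, and $\Theta/\!/T$ is contractible by (H4). Consider the map of $R$-sets
$$\Theta\times eS\to\Lambda,\qquad((x,s),u)\mapsto(x,su).$$
It is injective, because $s=(su)e$ and $u=e(su)$. Let $\bar\Lambda$ be the pushout of
$$eS\longleftarrow\Theta\times eS\longrightarrow\Lambda,$$
where $T$ acts trivially on $eS$ and the left map is the projection.

By (H3), both $(\Theta\times eS)/\!/R\simeq\Theta/\!/T$ and $eS/\!/R\simeq BT$ are contractible. By (H1), the map $\Lambda/\!/R\to\bar\Lambda/\!/R$ is therefore an equivalence over $BR$.

Every element of $\Lambda z$ is a vertex of $\Gamma$, so it lies in the image of $\Theta\times\{e\}$. Hence $\bar\Lambda z$ is a single point. Lemma 6, applied to $R$ and $\bar\Lambda$, now gives the required band
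$$S'=R\sqcup(Rz\times\bar\Lambda).$$
All the sets used are finite when $S$ and $Z$ are finite. ∎

**Proof of Theorem B.** Replace $X$ by a complex whose 1-skeleton is a point. This can be done while preserving finiteness [H, Proposition 4C.1].

Start with the trivial band $S_1$. Suppose we have a band $S_n\in\mathbf W$ with a bottom element, and an equivalence $h_n\colon X^n\to BS_n$. Up to homotopy relative to $X^n$, the next skeleton is the mapping cone of a map $\alpha\colon\bigvee S^n\to X^n$. Proposition 7, applied to $h_n\alpha$, gives $S_{n+1}\supset S_n$ and an equivalence $h_{n+1}\colon X^{n+1}\to BS_{n+1}$ extending $h_n$.

The union $S=\bigcup S_n$ lies in $\mathbf W$, and the maps $h_n$ define an equivalence $X\to BS$. If $X$ is finite, the process stops with a finite band.

Conversely, let $S$ be a finite band. Then $BS$ is simply connected and has finitely generated homology groups. By [MS, Theorem C], the integral monoid ring of a finite von Neumann regular monoid with trivial subgroups has finite global dimension. This applies to $S$, so
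$$H_n(BS)=\operatorname{Tor}_n^{\mathbb ZS}(\mathbb Z,\mathbb Z)$$
vanishes for large $n$. By [H, Proposition 4C.1], $BS$ is equivalent to a finite complex. ∎

## 7. Proof of Theorem C

**(1)⇒(2).** Realize the complex $S^2\cup_2e^3$.

**(3)⇒(1).** We use the following part of Wismath's description of the lattice of varieties of band monoids ([W]; see also [GS, §4]). A variety that does not satisfy $abaca=abca$ contains either $\mathbf W$ or its mirror image. Since $BS^{\rm op}\cong BS$, Theorem B applies in both cases.

**(2)⇒(3).** Let $S$ be a band satisfying $abaca=abca$. We show that $H_2(BS)$ is torsion-free. Finitely generated bands are finite [GR], and homology commutes with directed unions. So we may assume that $S$ is finite.

Choose a bottom element $e$, and put $I=Se$, $\Lambda=eS$ and $A=\mathbb ZS$. Lemma 5 and (H2) give
$$H_2(BS)\cong\tilde\Lambda\otimes_A\tilde I.$$

For $i\in I$ and $a,b\in S$ we have $i=iae$, since $eae=e$. Hence
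$$abi=(abia)e=(abaia)e=abai.$$
Symmetrically, $\lambda ba=\lambda aba$ for $\lambda\in\Lambda$. So the elements $ab-aba$ annihilate $\tilde I$, and the elements $ba-aba$ annihilate $\tilde\Lambda$.

Let $\mathfrak c$ be the two-sided ideal generated by both families of elements. The tensor product is unchanged if we reduce both factors modulo $\mathfrak c$.

The ring $A/\mathfrak c$ is $\mathbb ZL$ for a finite commutative band $L$. For $y\in L$, define a character by $\chi_y(s)=1$ if $ys=y$, and $\chi_y(s)=0$ otherwise. These characters give a ring map $\mathbb ZL\to\mathbb Z^L$ with unitriangular matrix, hence an isomorphism. Therefore
$$H_2(BS)\cong\bigoplus_\chi\ (\tilde\Lambda\otimes_A\mathbb Z_\chi)\otimes_{\mathbb Z}(\mathbb Z_\chi\otimes_A\tilde I),$$
where the sum is over these characters $\chi\colon S\to\{0,1\}$.

The group $\mathbb Z_\chi\otimes_A\tilde I$ is $\tilde I/N$, where $N$ is generated by the elements $s(i-j)-\chi(s)(i-j)$.

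* If $\chi(s)=0$, these are the differences $si-sj$.
* If $\chi(s)=1$, they generate the same subgroup as the differences $si-i$, as one sees by taking $j=si$.

So $N$ is generated by differences of basis elements of $\mathbb ZI$. Hence $\mathbb ZI/N$ is free abelian, and so is its subgroup $\tilde I/N$. The same argument applies to $\tilde\Lambda\otimes_A\mathbb Z_\chi$. Thus $H_2(BS)$ is free abelian. ∎
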